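# A uniform Dutta–Roberts criterion, and a counterexample to a question of Fouli and Huneke

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fouli and Huneke, and later Cuong and Quy, characterized systems of parameters using the limit closure, an infinite union of colon ideals. We show that a single colon ideal suffices, with an exponent depending only on the ring. For generalized Cohen–Macaulay rings the exponent is 1. We also settle two questions of Fouli and Huneke. Their main question, whether injectivity of the determinant map forces a system of parameters, has a negative answer for complete domains of every dimension at least 2. The tight closure analogue is true for deep parameters in excellent equidimensional rings, and false in general.

## 1. Introduction

Let $(R,\mathfrak m)$ be a Noetherian local ring of dimension $d\ge1$, and let $x=x_1,\dots,x_d$ be a system of parameters (s.o.p.). Let $y=Ax$, where $A$ is a $d\times d$ matrix over $R$, and put $\Delta=\det A$. Write $y^{[t]}=y_1^t,\dots,y_d^t$ and
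$$(y)^{\lim}=\bigcup_{t\ge1}\big((y^{[t]}):(y_1\cdots y_d)^{t-1}\big).$$

### Known results

Dutta and Roberts [DR] proved that, for Cohen–Macaulay $R$, the sequence $y$ is an s.o.p. if and only if $\Delta:R/(x)\to R/(y)$ is injective.

The main theorem of Fouli and Huneke [FH, Corollary 5.4] extends this using limit closures. The best form of it known to me is due to Cuong and Quy [CQ], who also showed that catenarity cannot be omitted:

> If $R$ is equidimensional and catenary, there is $\ell$ such that, whenever $(x)\subseteq\mathfrak m^\ell$, the sequence $y$ is an s.o.p. if and only if $\Delta:R/(x)^{\lim}\to R/(y)^{\lim}$ is injective.

Fouli and Huneke left the following questions open.

1. Does injectivity of $\Delta:R/(x)\to R/(y)$ always force $y$ to be an s.o.p.? They call this their main question [FH, Question 6.5], and prove it for $d=1$.
2. In characteristic $p$, does injectivity of $\Delta:R/(x)^*\to R/(y)^*$ force $y$ to be an s.o.p.? Here $^*$ denotes tight closure.

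### New results

Put
$$J_t=(y^{[t]}):(y_1\cdots y_d)^{t-1}\Delta,\qquad \mathfrak a=\prod_{i<d}\operatorname{Ann}_{\widehat R}H^i_{\mathfrak m}(R).$$
Then $(y):\Delta=J_1\subseteq J_2\subseteq\cdots$, with union $(y)^{\lim}:\Delta$. Recall that $R$ is *generalized Cohen–Macaulay* if $H^i_{\mathfrak m}(R)$ has finite length for all $i<d$.

**Theorem A.** *For every Noetherian local ring $R$ of dimension $d\ge1$ there are integers $t,\ell\ge1$, depending only on $R$, such that the following are equivalent for every s.o.p. $x$ in $\mathfrak m^\ell$ and every $y=Ax$:*

- *(a) $y$ is an s.o.p. of $\widehat R/P$ for every prime $P$ with $\dim\widehat R/P=d$;*
- *(b) $(y)^{\lim}:\Delta\subseteq(x)^{\lim}$;*
- *(c) $J_t\subseteq(x)^{\lim}$;*
- *(d) $\mathfrak aJ_t\subseteq(x)\widehat R$.*

*If $R$ is equidimensional and catenary, or generalized Cohen–Macaulay, then (a) means that $y$ is an s.o.p. of $R$. If $R$ is generalized Cohen–Macaulay, one can take $t=1$.*

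The equivalence (a)⇔(b) is the theorem of [FH, CQ]. The new assertion is that the weaker conditions (c) and (d) already imply (a). Condition (d) involves no limit closure at all.

This does not follow from stabilization of the chain $J_t$, which has no uniform bound even in a regular ring (Example 3.3). Nor can one always take $t=1$ (Example 3.4).

**Theorem B** (Question 1).

1. *For every algebraically closed field $k$ and every $d\ge2$ there are a complete local domain $R\supseteq k$ of dimension $d$, an s.o.p. $x$, and a sequence $y=Ax$, such that $\Delta:R/(x)\to R/(y)$ is injective but $y$ is not an s.o.p.*
2. *Injectivity does force $y$ to be an s.o.p. if $R$ is Buchsbaum. It also does so if $R$ is generalized Cohen–Macaulay and $(x)\subseteq\mathfrak m^\ell$, with $\ell$ as in Theorem A.*

A two-dimensional complete local domain is generalized Cohen–Macaulay. So the condition $(x)\subseteq\mathfrak m^\ell$ in part 2 cannot be dropped.

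**Theorem C** (Question 2). *Let $R$ be excellent and equidimensional of characteristic $p>0$. There is $\ell$ such that, whenever $(x)\subseteq\mathfrak m^\ell$, the sequence $y$ is an s.o.p. if and only if $\Delta:R/(x)^*\to R/(y)^*$ is injective. Without the condition on $x$ this fails, even for a complete domain.*

I do not decide Question 1 for deep parameters in rings that are not generalized Cohen–Macaulay.

## 2. Koszul cohomology

For a sequence $w=w_1,\dots,w_d$ and a complex $X$, put $H^i(w;X)=H^i(\operatorname{Hom}(K_\bullet(w),X))$, where $K_\bullet(w)$ is the Koszul complex. Over any ring, a relation $y=Ax$ gives a map $K_\bullet(y)\to K_\bullet(x)$ by exterior powers. It induces maps
$$\theta:H^i(x;X)\to H^i(y;X).$$
These are natural for $X$ in the derived category and commute with connecting maps. For a module $M$, the map $\theta$ is the inclusion $0:_M(x)\subseteq0:_M(y)$ when $i=0$. It is $\Delta:M/(x)M\to M/(y)M$ when $i=d$.

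Put $H=H^d_{\mathfrak m}(R)$ and $\Gamma=\mathbf R\Gamma_{\mathfrak m}(R)$. There are a natural map $\varepsilon:\Gamma\to R$ and a truncation triangle
$$\tau\longrightarrow\Gamma\xrightarrow{\ \rho\ }H[-d]\longrightarrow\tau[1],\qquad \tau=\tau^{<d}\Gamma .$$
For an s.o.p. $x$, the map $H^d(x;\varepsilon)$ is an isomorphism. Define
$$\psi_x=H^d(x;\rho)\circ H^d(x;\varepsilon)^{-1}:\ R/(x)\longrightarrow 0:_H(x)\subseteq H .$$
It has the following standard properties.

- **(P1)** If $y=Ax$ is also an s.o.p., then $\psi_y(\Delta z)=\psi_x(z)$.
- **(P2)** $\ker\psi_x=(x)^{\lim}/(x)$.
- **(P3)** For each finite length submodule $H'\subseteq H$ there is $\ell$ such that $H'\subseteq\operatorname{im}\psi_x$ whenever $(x)\subseteq\mathfrak m^\ell$.

Indeed, (P1) is naturality of $\theta$. Both $\varepsilon$ and $\rho$ induce isomorphisms on $\varinjlim_n H^d(x^{[n]};-)=H^d_{\mathfrak m}(-)$. Hence the maps $\psi_{x^{[n]}}$ give an isomorphism $\varinjlim R/(x^{[n]})\cong H$. This proves (P2), and shows that $H'\subseteq\operatorname{im}\psi_w$ for some s.o.p. $w$. Choosing $\mathfrak m^\ell\subseteq(w)$ and applying (P1) proves (P3).

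The next lemma does not require $y$ to be an s.o.p. Its last assertion is a variant of known uniform annihilation results; see [Q].

**Lemma 2.1.** *Let $R$ be complete and $c\in\mathfrak a$. For every $y=Ax$ there is an $R$-linear map $\sigma_y:0:_H(y)\to R/(y)$ with*
$$\sigma_y(\psi_x(z))=c\Delta z\qquad(z\in R).$$
*In particular, $\mathfrak a\,(x)^{\lim}\subseteq(x)$.*

*Proof.* If scalars $a$ and $b$ act as zero on the outer terms of an exact triangle, then $ab$ acts as zero on the middle term. Applying this to the successive truncations of $\tau$ gives $c\cdot\mathrm{id}_\tau=0$ in the derived category.

Therefore $c\varepsilon$ vanishes on $\tau$, and so $c\varepsilon=\sigma\rho$ for some $\sigma:H[-d]\to R$. Put $\sigma_y=H^d(y;\sigma)$. If $\zeta\in H^d(x;\Gamma)$ maps to $z\in R/(x)$, then
$$\sigma_y(\psi_x z)=\sigma\rho(\theta\zeta)=c\,\varepsilon(\theta\zeta)=c\Delta z .$$
For the last assertion, take $A$ to be the identity and use (P2). ∎

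## 3. Proof of Theorem A

Colon ideals and limit closures commute with completion. In proving the equivalences we therefore assume that $R$ is complete. Let $(-)^\vee$ denote Matlis duality and put $\omega=H^\vee$. This module is finitely generated, and its support contains every prime $P$ with $\dim R/P=d$. By local duality, $\mathfrak a$ lies in no such prime.

**Lemma 3.1.** *Suppose that $0:_H\mathfrak m^n\subseteq\operatorname{im}\psi_x$, and that $\omega$ has a quotient $W$ with*
$$(y)W=0,\qquad H^0_{\mathfrak m}(W)=0,\qquad \mathfrak a^2W\not\subseteq\mathfrak m^nW .$$
*Then $\mathfrak a\cdot((y):\Delta)\not\subseteq(x)^{\lim}$.*

*Proof.* Put $D=W^\vee\subseteq0:_H(y)$. Since $\mathfrak m$ contains a nonzerodivisor on $W$, we have $\mathfrak mD=D$. By Nakayama's lemma, every homomorphism from $D$ to a finitely generated module is zero.

The module $0:_D\mathfrak m^n=(W/\mathfrak m^nW)^\vee$ is not killed by $\mathfrak a^2$. Choose an element $\eta$ of it and $b,c\in\mathfrak a$ with $bc\eta\ne0$. Write $\eta=\psi_x(z)$.

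Lemma 2.1 gives $c\Delta z=\sigma_y(\eta)=0$ in $R/(y)$. Thus $cz\in(y):\Delta$. On the other hand $\psi_x(bcz)\neq0$, so $bcz\notin(x)^{\lim}$. ∎

Uniformity in $y$ comes from the following uniform Chevalley lemma. Stronger statements of this type appear in [HKV]; this one has a short proof.

**Lemma 3.2.** *Let $(S,\mathfrak n)$ be a complete local domain and $0\ne f\in\mathfrak n$. There are $n,t$ such that $f\notin\mathfrak p^{(t)}+\mathfrak n^n$ for every prime $\mathfrak p$ with $\dim S/\mathfrak p=1$.*

*Proof.* Extend $f$ to an s.o.p. $f,z_2,\dots,z_d$ of $S$, generating an ideal $\mathfrak q$. Put $t=1+\operatorname{length}(S/\mathfrak q)$, and choose $n$ with $\mathfrak n^n\subseteq\mathfrak n\mathfrak q$.

Suppose that $g\in\mathfrak p^{(t)}$ and $g-f\in\mathfrak n^n$. By Nakayama's lemma $(g,z_2,\dots,z_d)=\mathfrak q$, so $g\ne0$. Writing $e$ for Hilbert–Samuel multiplicity, we obtain the contradiction
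$$t\le t\,e(S_{\mathfrak p})\le e\big((S/g)_{\mathfrak p}\big)\le e(S/g)\le\operatorname{length}(S/\mathfrak q)=t-1 .$$
The second inequality holds because $g\in\mathfrak p^tS_{\mathfrak p}$. The fourth holds because $z_2,\dots,z_d$ is an s.o.p. of $S/g$. The third is Nagata's theorem [Na, (40.1)]: for a local ring $S'$, one has $e(S'_{\mathfrak p})\le e(S')$ if $S'/\mathfrak p$ is analytically unramified and $\operatorname{ht}\mathfrak p+\dim S'/\mathfrak p=\dim S'$. It applies because $S/g$ is complete and equidimensional. ∎

**Choice of $t$ and $\ell$.** For each of the finitely many primes $P$ with $\dim R/P=d$, choose a nonzero map $\lambda_P:\omega\to R/P$. This is possible because $\omega_P\neq0$. Choose a nonzero element $f_P\in\mathfrak m\mathfrak a^2\lambda_P(\omega)$.

Take $n,t$ large enough that Lemma 3.2 holds for every pair $(R/P,f_P)$. By (P3), choose $\ell$ such that $0:_H\mathfrak m^n\subseteq\operatorname{im}\psi_x$ whenever $(x)\subseteq\mathfrak m^\ell$.

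**(a)⇒(b).** Let $\bar R$ be the quotient of $R$ by its largest ideal of dimension less than $d$. Then $H^d_{\mathfrak m}(\bar R)=H$, and (a) says that $y$ is an s.o.p. of $\bar R$. Suppose $\Delta z\in(y)^{\lim}$. By (P1) and (P2) for $\bar R$, the class of $z$ vanishes in $\varinjlim\bar R/(x^{[j]})=\varinjlim R/(x^{[j]})$. Hence $z\in(x)^{\lim}$.

**(b)⇒(c)** is clear, and **(c)⇒(d)** follows from Lemma 2.1.

**(d)⇒(a).** Suppose (a) fails. Then there are $P$ as above and a prime $\mathfrak p$ of $S=R/P$ with $(y)S\subseteq\mathfrak p$ and $\dim S/\mathfrak p=1$. Let $W$ be the image of
$$\omega\xrightarrow{\ \lambda_P\ }S\longrightarrow S/\mathfrak p^{(t)}.$$
Then $(y^{[t]})W=0$ and $H^0_{\mathfrak m}(W)=0$. Also $\mathfrak a^2W\not\subseteq\mathfrak m^nW$, because $f_P\notin\mathfrak p^{(t)}+\mathfrak m^nS$.

Apply Lemma 3.1 to $y^{[t]}=\operatorname{diag}(y_1^{t-1},\dots,y_d^{t-1})Ax$. It gives $\mathfrak aJ_t\not\subseteq(x)^{\lim}$, so (d) fails.

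**The generalized Cohen–Macaulay case.** Choose $s$ with $\mathfrak m^s\subseteq\mathfrak a$. Take $t=1$ and $n=2s+1$, and choose $\ell$ by (P3) as before. In the proof of (d)⇒(a), let $W$ instead be the image of $\omega$ in $\omega\otimes\kappa(\mathfrak p)$. It is nonzero, is killed by $y$, and has no $\mathfrak m$-torsion. By Nakayama's lemma $\mathfrak m^{2s}W\not\subseteq\mathfrak m^{2s+1}W$, so Lemma 3.1 applies to $y$ itself.

**The meaning of (a).** We no longer assume that $R$ is complete. An s.o.p. always satisfies (a). If $R$ is generalized Cohen–Macaulay, then $\widehat R$ is equidimensional and the converse is clear.

Suppose that $R$ is equidimensional and catenary and that $y$ is not an s.o.p. Then $y$ lies in a prime $\mathfrak p$ of height $d-1$. A minimal prime of $\mathfrak p\widehat R$ has height $d-1$, so it is not maximal and contains some $P$ with $\dim\widehat R/P=d$. Thus (a) fails. This completes the proof of Theorem A. ∎

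**Example 3.3** (no uniform stabilization). In $k[[u,v]]$ take $x=(u^n,v^n)$ and $y=(u^{n+1},uv^n)$, with $\Delta=u^2$. Comparing monomials shows that $J_t$ is the unit ideal exactly when $t\ge n$.

**Example 3.4** ($t=1$ can fail). Let $R=k[[u,v,\epsilon]]/(\epsilon^2,u\epsilon)$. This ring is complete and equidimensional. For $n\ge1$ put
$$g=u-v^{2n},\qquad x=(u^ng+\epsilon v^n,\ v^n),\qquad A=\operatorname{diag}(1,g).$$
Then $(x)=(u^{n+1},v^n)\subseteq\mathfrak m^n$. The sequence $y$ is not an s.o.p., since $(y)\subseteq(g,\epsilon)$.

Let $z\in J_1=(y):g$. After subtracting a multiple of $x_2$, we have $gz=\alpha x_1$ for some $\alpha$. Write $z=z_0+\epsilon z_1$ and $\alpha=\alpha_0+\epsilon\alpha_1$, with $z_0,\alpha_0\in k[[u,v]]$ and $z_1,\alpha_1\in k[[v]]$. Then
$$z_0=\alpha_0u^n,\qquad -v^{2n}z_1=\alpha_0(0,v)\,v^n .$$
So $\alpha_0\in(u,v^n)$ and $z_0\in(x)$. Since $\dim\epsilon R=1$, we have $\epsilon\in(x)^{\lim}$. Hence $J_1\subseteq(x)^{\lim}$.

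**Proof of Theorem B(2).** Injectivity means $J_1=(x)$, so the generalized Cohen–Macaulay case follows from Theorem A. The Cohen–Macaulay case is [DR].

Let $R$ be Buchsbaum but not Cohen–Macaulay, with residue field $k$. By Schenzel's criterion [Sch], $\tau$ is isomorphic in the derived category to a complex of $k$-vector spaces. So it has a summand $k[-i]$ with $0\le i<d$.

Since $H^{d-1}(x;H[-d])=0$, the map $H^d(x;\tau)\to R/(x)$ is injective. If $\Delta$ is injective on $R/(x)$, it follows by naturality that $\theta$ is injective on $H^d(x;k[-i])=\bigwedge^{d-i}k^d$. There $\theta$ is the $(d-i)$-th exterior power of $A$ modulo $\mathfrak m$. Hence $A$ is invertible and $(y)=(x)$. ∎

## 4. Proof of Theorem C

By [FH, Propositions 3.1 and 3.3], the map $\Delta:R/(x)^*\to R/(y)^*$ is well defined, and it is injective when $y$ is an s.o.p. In particular $(w)^{\lim}\subseteq(w)^*$ for every s.o.p. $w$.

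Let $H_0\subseteq H$ be the directed union of the modules $\psi_w((w)^*)$ over all s.o.p.'s $w$. By these facts, (P1) and (P2), each $\psi_w$ induces an embedding $R/(w)^*\hookrightarrow H/H_0$. These embeddings are compatible with determinant maps.

The module $H/H_0$ is Artinian. By (P3), choose $\ell$ such that the image of $R/(x)^*$ contains its socle whenever $(x)\subseteq\mathfrak m^\ell$.

Suppose that $(x)\subseteq\mathfrak m^\ell$ and that $\Delta:R/(x)^*\to R/(y)^*$ is injective. The ring $R_{\rm red}$ has a test element [HH, Theorem 6.1], so Krull's intersection theorem gives $\bigcap_n((y)+\mathfrak m^n)^*=(y)^*$. Since $R/(x)^*$ has finite length, there is $n\geq 1$ such that
$$\Delta:R/(x)^*\to R/I^*\quad\text{is injective, where } I=(y)+\mathfrak m^n .$$

By prime avoidance, choose an s.o.p. $y'$ with $y_i'-y_i\in\mathfrak m^n(x)$ for all $i$. Then $y'=A'x$ with $A'\equiv A\pmod{\mathfrak m^n}$. The displayed injection therefore factors as
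$$R/(x)^*\xrightarrow{\ \det A'\ }R/(y')^*\longrightarrow R/I^* .$$
By the choice of $\ell$, the image of the first map contains the socle of $R/(y')^*$. So the second map is injective, and
$$\mathfrak m^n\subseteq(y')^*\subseteq\overline{(y)+\mathfrak m^{n+1}},$$
where the bar denotes integral closure.

If $y$ were not an s.o.p., there would be a local map from $R$ to a discrete valuation ring $V$ with $(y)V=0$ and $\mathfrak mV\ne0$. This would give $\mathfrak m^nV\subseteq\mathfrak m^{n+1}V$, which is impossible.

For the last assertion, let $S=k[[u,v]]$ with $\operatorname{char}k=p$, and let $R=k+(u^2,v)S$. Since $S$ is regular and module-finite over $R$, every ideal $I$ of $R$ satisfies $I^*=IS\cap R$. Take
$$x=(u^2,v),\qquad A=\operatorname{diag}(u^2,uv),\qquad y=(u^4,uv^2).$$
Then $R/(x)^*=k$ and $\Delta=u^3v\notin(y)S$, so the map is injective. But $(y)\subseteq uS$, so $y$ is not an s.o.p. ∎

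## 5. Proof of Theorem B(1)

It suffices to treat $d=2$. For larger $d$, adjoin power series variables $x_3,\dots,x_d$ and extend $A$ by an identity block.

We work over the ring
$$T=k[[x_1,x_2,a_{11},a_{12},a_{21},a_{22}]],$$
with maximal ideal $\mathfrak n$. Put
$$A=(a_{ij}),\qquad y=Ax,\qquad \Delta=\det A,\qquad B=T/(y),\qquad \Lambda=k[[x_1,x_2]].$$
The ring $B$ is a complete intersection of dimension 4.

Call a $T$-module $M$ **good** if $\Delta:M/(x)M\to M/(y)M$ is injective. This depends only on $M/(y)M$. Finally, put
$$\Sigma_0=T/(a_{11}-x_1,a_{12},a_{21},a_{22})\cong\Lambda,\qquad V=\Sigma_0/(y)\cong\Lambda/(x_1^2).$$

We construct in turn a good module, a good torsion-free module, a good reduced ring, and a domain.

### Step 1. A good one-dimensional module

**Lemma 5.1.** *There is an exact sequence of $B$-modules $0\to N\to M_1\to V\to0$ in which $N$ has finite length and $M_1$ has finite projective dimension over $B$.*

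The pair $M_1$, $B/(x)$ violates the Peskine–Szpiro dimension inequality. That conjecture was disproved by Ma [Ma], and modules with this kind of support are studied by KC [KC]. I do not claim the phenomenon as new. We need it over this particular ring and with a prescribed quotient, so I give a proof. The method follows Roberts and Srinivas [RS].

*Proof.* Let $U$ be the punctured spectrum of $B$, and let $S=B/(a_{11},a_{12},a_{21},a_{22})\cong\Lambda$. By the Jacobian criterion, $B$ is regular outside $V(x_1,x_2)$. Hence $S$, $S/x_1S$ and $V$ restrict to perfect complexes on $U$.

The sequence $0\to S\xrightarrow{x_1}S\to S/x_1S\to0$ shows that $S/x_1S$ has class zero in $K_0(U)$. So does $V$, which is an extension of two copies of $S/x_1S$.

Thomason and Trobaugh [TT, Proposition 5.2.2(a)] show that a perfect complex on an open subscheme of a Noetherian scheme extends to a perfect complex if and only if its $K_0$-class extends. So there is a perfect complex $F$ over $B$ with $F|_U\cong V|_U$. By adjunction we obtain a morphism
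$$F\to\mathbf R\Gamma(U,V)=V[1/x_2]=\bigcup_n x_2^{-n}V .$$
As $F$ is perfect, this factors through some $x_2^{-n}V\cong V$. Thus there is an exact triangle
$$X\to F\to V\to X[1]$$
in which $F$ is perfect and $X$ has bounded homology of finite length. We modify it until $X$ is a module, using homological indexing.

Fix an s.o.p. $f$ of $B$ and put $Q_n=B/(f^{[n]})$. These modules have finite length and finite projective dimension. We have $\varinjlim_n\operatorname{Hom}_{D(B)}(Q_n[i],X)=H_i(X)$. Also $\varinjlim_nQ_n=H^4_{\mathfrak n}(B)$ is the injective hull $E_B$ of $k$.

*Removing negative homology.* Suppose the lowest nonzero homology of $X$ is in degree $i<0$. Choose a map $Q=Q_n^r[i]\to X$ that is surjective on $H_i$. Replace $X$ and $F$ by the cones of $Q\to X$ and $Q\to F$. By the octahedral axiom we get a triangle of the same kind, and now $H_j(X)=0$ for $j\le i$. After finitely many steps, $X$ has no negative homology.

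*Removing positive homology.* Suppose the highest nonzero homology of $X$ is in degree $i>0$. Then $H_i(X)=H_i(F)$. An embedding $H_i(F)\to E_B^r$ is induced by a map $F\to E_B^r[i]$. Since $F$ is perfect, this map factors through some $Q=Q_n^r[i]$. Replace $X$ and $F$ by the fibres of $X\to Q$ and $F\to Q$. This kills $H_i(X)$ and otherwise changes only $H_{i-1}(X)$.

After finitely many steps $X$ is a module $N$, and $F$ is the required module $M_1$. ∎

**The module $M_1$ is good.** The prime ideal $(x)\subset T$ does not contain $\Delta$, so $(y):_T\Delta=(x)$. Hence
$$0\to B/(x)\xrightarrow{\ \Delta\ }B\to B/(\Delta)\to0$$
is exact. The ideal $(y_1,y_2,\Delta)$ is generated by the maximal minors of the generic matrix
$$\begin{pmatrix}a_{11}&a_{21}&x_2\\ a_{12}&a_{22}&-x_1\end{pmatrix}.$$
So $B/(\Delta)$ is a maximal Cohen–Macaulay module over the Gorenstein ring $B$, and is therefore an arbitrarily high syzygy. It follows that $\operatorname{Tor}_1^B(B/(\Delta),M_1)=0$, which says that $M_1$ is good.

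Now put $M_2=M_1\times_V\Sigma_0$. The surjection $M_2\to M_1$ has kernel $0\times(y)\Sigma_0=(y)M_2$. So $M_2$ is good, and there is an exact sequence
$$0\to N\to M_2\to\Sigma_0\to0 .$$

### Step 2. Removing the torsion

Regard the six variables of $T$ as coordinates on $\mathbb P^5$. Let $Y\subset\mathbb P^5$ be the threefold $y_1=y_2=0$.

By a *curve* we mean a smooth complete intersection of four hypersurfaces in $\mathbb P^5$. Its *cone* is the quotient of $T$ by the four forms, a two-dimensional Gorenstein normal domain. For example, $\Sigma_0$ is the cone of a line $C_0$. If a curve misses $Y$, then both $y$ and $x$ are regular sequences on its cone.

We use Bertini's theorem in the following form.

> **(∗)** Let $Z\subset\mathbb P^5$ be a finite set, possibly empty, and let $Y'$ be a closed set of dimension at most 3 disjoint from $Z$. Four general forms of large degree vanishing on $Z$ define a curve that misses $Y'$ and has general tangent directions at the points of $Z$.

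Indeed, in large degree these forms embed $\mathbb P^5\setminus Z$, and their differentials at the points of $Z$ can be prescribed arbitrarily.

**Lemma 5.2.** *There are curves $C_1,\dots,C_r$, disjoint from each other and from $Y\cup C_0$, with cones $\Sigma_1,\dots,\Sigma_r$, and a good $T$-submodule of finite colength*
$$M_3\subseteq\widetilde\Sigma:=\Sigma_0\times\Sigma_1\times\dots\times\Sigma_r .$$

*Proof.* By Artin–Rees, choose $n$ with $N\cap\mathfrak n^nM_2=0$. Embed $M_2/\mathfrak n^nM_2$ in $(0:_E\mathfrak n^n)^r$, where $E$ is the injective hull of $k$ over $T$. Using (∗), choose $C_1,\dots,C_r$ successively, defined by forms of degree at least $n$.

Since $\Sigma_i$ is Gorenstein, $H^2_{\mathfrak n}(\Sigma_i)\cong\operatorname{Hom}_T(\Sigma_i,E)\supseteq0:_E\mathfrak n^n$. Put $G=\bigoplus_{i\ge1}\Sigma_i$. We obtain a map, injective on $N$,
$$M_2\to H^2_{\mathfrak n}(G)=\varinjlim L_s,\qquad L_s=G/(y^{[s]})G .$$
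It factors through some $L_s$. Put $L=L_{s+1}$, and let $\varphi$ be the composite $M_2\to L_s\xrightarrow{y_1y_2}L$. Then $\varphi$ is injective on $N$.

Let $w$ be $x$ or $y$. We have $H^j(w;G)=0$ for $j\ne2$, and $L_s$ is resolved by $K_\bullet(y^{[s]};G)$. Therefore, naturally,
$$H^1(w;L_s)\cong H_1\big(y^{[s]};G/(w)G\big)=(G/(w)G)^2,$$
and likewise for $L$. This has two consequences.

- **(i)** The map $\theta:H^1(x;L)\to H^1(y;L)$ is $\Delta\oplus\Delta$. It is injective, because $G$ is good by [DR].
- **(ii)** The map $H^1(y;\varphi)$ is zero. Indeed, $L_s\to L_{s+1}$ lifts to the map of Koszul complexes given by $y_1y_2$, $\operatorname{diag}(y_2,y_1)$ and $1$ in degrees 0, 1 and 2. The middle map vanishes modulo $(y)$.

Define $M_3$ by the exact sequence
$$0\to M_3\to M_2\oplus G\to L\to0,\qquad (m,g)\mapsto\varphi(m)-\bar g .$$
Since $\varphi$ is injective on $N$, the map $M_3\to\Sigma_0\oplus G$ is injective. Its cokernel has finite length.

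It remains to show that $M_3$ is good. By (ii) and $H^1(y;G)=0$, the connecting map $\partial_y:H^1(y;L)\to H^2(y;M_3)$ is injective.

Let $\xi\in H^2(x;M_3)$ satisfy $\theta\xi=0$. Since $M_2\oplus G$ is good, $\xi$ maps to zero in $H^2(x;M_2\oplus G)$. Thus $\xi=\partial_x\eta$ for some $\eta\in H^1(x;L)$. Then $\partial_y\theta\eta=\theta\xi=0$, so $\theta\eta=0$. By (i), $\eta=0$, and hence $\xi=0$. ∎

### Step 3. A good reduced ring

Let $\Sigma$ be the image of $T$ in $\widetilde\Sigma$. It has finite colength, since the curves $C_i$ are disjoint.

Choose a general form $h$ of large degree. Then $h\widetilde\Sigma\subseteq\Sigma$, and the hypersurface $h=0$ meets each of $C_0,\dots,C_r$ transversally, at points where $x_1\neq0$. Let $Z$ be the set of all these intersection points. It meets every $C_i$. It misses $Y$, because $x_1$ vanishes on $C_0\cap Y$.

The module $I=hM_3\cong M_3$ is a good ideal of $\Sigma$. Write $\Sigma/I=T/\mathfrak b$. Away from $\mathfrak n$, the ideal $\mathfrak b$ defines the reduced cone over $Z$. Hence $\mathfrak b$ contains every form of large degree that vanishes on $Z$.

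By (∗), there is a curve $C_{r+1}$ through $Z$ with the following properties:

- it is defined by forms in $\mathfrak b$;
- it misses $Y$;
- the projection $(x_1:x_2):C_{r+1}\to\mathbb P^1$ is unramified at the points of $Z$.

Let $\Sigma_{r+1}$ be its cone, and put
$$R_0=\Sigma\times_{T/\mathfrak b}\Sigma_{r+1}.$$
This is a reduced local $T$-algebra, finite and torsion-free over $\Lambda$. Its irreducible components are given by $\Sigma_0,\dots,\Sigma_{r+1}$.

Consider the exact sequence $0\to I\to R_0\to\Sigma_{r+1}\to0$. It stays exact modulo $(x)$ and modulo $(y)$, because both sequences are regular on $\Sigma_{r+1}$. Its outer terms are good, so **$R_0$ is good**.

The support of $R_0/(y)$ is the locus $x_1=0$ in $\operatorname{Spec}\Sigma_0$. Thus
$$\dim R_0/(y)=1,\qquad x_1^\nu\in(y)R_0\ \text{ for some }\nu\geq 1 .$$
So $R_0$ is already a counterexample. We now perturb its multiplication to obtain a domain.

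### Step 4. A primitive element

Let $\Pi$ be the finite set of linear forms $\pi\in\Lambda$, up to scalars, that vanish at some point of $Z$. Then $x_1\notin\Pi$.

Fix $\pi\in\Pi$ and put $\kappa=\operatorname{Frac}(\Lambda/\pi)$. The primes of $R_0$ over $(\pi)$ correspond to the zeros of $\pi$ on $C_0\sqcup\dots\sqcup C_{r+1}$, with the two copies of each point of $Z$ identified. All of them have residue field $\kappa$.

The local ring at such a prime is either a discrete valuation ring, or a fibre product of two discrete valuation rings over $\kappa$. In the second case $\pi$ is a uniformizer of the factor coming from $C_{r+1}$. In both cases the maximal ideal is principal modulo $\pi$.

Thus $R_0\otimes_\Lambda\kappa$ is a product of rings $\kappa[W]/(W^j)$. Since $\kappa$ is infinite, it is generated by one element as a $\kappa$-algebra.

By the Chinese remainder theorem and Nakayama's lemma, there is $w\in R_0$ with $\Lambda[w]_{(\pi)}=(R_0)_{(\pi)}$ for all $\pi\in\Pi$. By prime avoidance, choose $e\in x_1^\nu\Lambda$ such that
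$$eR_0\subseteq\Lambda[w],\qquad \pi\nmid e\ \text{ for all }\pi\in\Pi .$$

Put $K=\operatorname{Frac}\Lambda$. We have $\Lambda[w]\cong\Lambda[W]/(\Phi)$, where
$$\Phi=\Phi_0\Phi_1\cdots\Phi_{r+1}$$
and $\Phi_i\in\Lambda[W]$ is the monic minimal polynomial of the image of $w$ in $\Sigma_i$. The $\Phi_i$ are distinct, since $w$ generates $R_0\otimes_\Lambda K$.

For each $i\le r$, a point of $Z\cap C_i$ shows that $\Phi_i$ and $\Phi_{r+1}$ have a common root modulo some $\pi\in\Pi$.

**Lemma 5.3.** *For all large $n$, the polynomial $\Phi+e^n$ is irreducible over $K$.*

*Proof.* Otherwise, since $\Lambda$ is normal, for infinitely many $n$ we have $\Phi+e^n=\alpha_n\beta_n$ with $\alpha_n,\beta_n\in\Lambda[W]$ monic and nonconstant.

Let $\operatorname{ord}$ be the order valuation of $\Lambda$, and extend the absolute value $2^{-\operatorname{ord}}$ to $\overline K$. A root $\gamma$ of $\Phi+e^n$ satisfies $|\Phi(\gamma)|=|e|^n$. So it lies within $|e|^{n/\deg\Phi}$ of a root of $\Phi$.

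After passing to a subsequence, the degrees of $\alpha_n$ and $\beta_n$ are constant and their lists of roots converge. Their coefficients are then Cauchy sequences in the complete ring $\Lambda$. Hence $\alpha_n\to\alpha$ and $\beta_n\to\beta$, where $\alpha,\beta\in\Lambda[W]$ are monic and nonconstant and $\alpha\beta=\Phi$.

We may assume that $\Phi_{r+1}\mid\beta$. Then $\Phi_i\mid\alpha$ for some $i\le r$. The resultant $\delta=\operatorname{Res}(\Phi_{r+1},\alpha)$ is therefore nonzero and divisible by some $\pi\in\Pi$.

Put $\delta_n=\operatorname{Res}(\Phi_{r+1},\alpha_n)$, so that $\delta_n\to\delta$. Since $\alpha_n\beta_n\equiv e^n\pmod{\Phi_{r+1}}$, each $\delta_n$ divides a power of $e$. For large $n$ we have $\operatorname{ord}\delta_n=\operatorname{ord}\delta$.

In the factorial ring $\Lambda$, only finitely many elements of a given order divide a power of $e$, up to units. So along a further subsequence all the $\delta_n$ generate the same ideal $(\delta')$. Ideals of $\Lambda$ are closed, so $\delta\in(\delta')$. Comparing orders gives $(\delta)=(\delta')$. Thus $\pi\mid e$, a contradiction. ∎

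### Step 5. The domain

Fix $n\ge3$ such that $\Phi+e^n$ is irreducible. Identify $R_0\otimes_\Lambda K=K[W]/(\Phi)$ with the field $K[W]/(\Phi+e^n)$ as $K$-vector spaces, using the basis $1,W,\dots,W^{\deg\Phi-1}$. Write $*$ for the multiplication of the field.

For $p,q\in\Lambda[w]$, division with remainder gives $p*q-pq\in e^n\Lambda[w]$. Since $eR_0\subseteq\Lambda[w]$, it follows that
$$p*q-pq\in e^{n-2}\Lambda[w]\subseteq eR_0\qquad\text{for all }p,q\in R_0 .$$
Thus the $\Lambda$-module $R_0$, with multiplication $*$, is a subring $R$ of a field. Moreover $R/eR=R_0/eR_0$ as $\Lambda$-algebras.

The domain $R$ is a finite extension of $\Lambda$. It is therefore a complete local domain of dimension 2, and $x$ is an s.o.p. of $R$.

Lift the matrix $A$ from $R_0/eR_0$ to $R$, and put $y=Ax$ in $R$. Since $e\in(x)\Lambda$ and $e\in(y)R_0$, we have
$$R/(x)=R_0/(x),\qquad R/(y,e)=R_0/(y).$$
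The second ring has dimension 1, so $y$ is not an s.o.p. of $R$. Finally, the composite
$$R/(x)\xrightarrow{\ \det A\ }R/(y)\longrightarrow R/(y,e)$$
is the determinant map of the good ring $R_0$, so it is injective. Hence $\det A:R/(x)\to R/(y)$ is injective. ∎
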